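\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Discrete uniqueness for the fractional Laplacian]{Sharp thresholds for unique continuation of the fractional Laplacian from discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how dense a discrete set must be in order that a nonzero Schwartz function and its fractional Laplacian cannot both vanish on it. In every dimension and for every non-integer power, the critical growth of the counting function $n(r)$ is given by the divergence of $\int^\infty r^{-2}\log n(r)\,dr$. Below this threshold we construct functions which, together with their fractional Laplacian, vanish to infinite order on the set. No separation between the points is assumed. For regular sets in a circular cone the threshold is the same if the cone contains a half-space, and it jumps to exponential growth for every narrower cone in dimension at least two.

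This gives a sharp answer, in terms of density, to a question of Motta. As an application we obtain a sharp one-time uniqueness theorem for the Benjamin--Ono equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge1$ and a real number $s>0$ which is not an integer, and write $L=(-\Delta)^s$. We call two sets $\Lambda,M\subset\R^d$ a \emph{uniqueness pair} if
\[
f\in\Sch(\R^d),\quad f|_\Lambda=0,\quad Lf|_M=0\qquad\Longrightarrow\qquad f\equiv0 .
\]
The basic example is $\Lambda=M=$ a non-empty open set. This property goes back to M.~Riesz \cite{Rie}, and it underlies the solution of the fractional Calder\'on problem by Ghosh, Salo and Uhlmann \cite{GSU}.

If $L$ is replaced by the Fourier transform, there are \emph{discrete} uniqueness pairs. Radchenko and Viazovska \cite{RV} found the first ones, Ramos and Sousa \cite{RS} treated small powers of the integers, and Kulikov, Nazarov and Sodin \cite{KNS} identified the critical density. Kehle and Ramos \cite{KR} proved a two-time version for nonlinear Schr\"odinger equations, with zeros at powers of $\log(1+n)$; see also \cite{JPR}. Motta \cite{Mot} recently asked which discrete sets form uniqueness pairs for the fractional Laplacian. For $0<s<1$ he gave sufficient conditions for uniqueness, as well as examples of non-uniqueness. To our knowledge, the critical density has remained unknown.

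Some classical results bear on the question. If $d=1$ and $2s$ is an odd integer, then $L$ acts as a differential operator on functions with one-sided spectrum. One can then use the description of boundary zeros of smooth analytic functions by Carleson \cite{Car} and Taylor--Williams \cite{TW}. Uniqueness theorems for M.~Riesz potentials on the line are treated in the book of Havin and J\"oricke \cite{HJ}, and uniqueness for harmonic functions with rapidly decaying Cauchy data goes back to Mergelyan \cite{Mer}. In the analytic setting, functions with prescribed zeros are produced by multiplication, which is insensitive to clustering of the zeros. For general $s$ and $d$ there is no such multiplicative structure.

In this paper we find the critical density for all $s$ and $d$. The main new ingredient is an additive interpolation scheme whose cost depends on the number of points and not on their mutual distances.

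\section{Main results}

A set $E\subset\R^d$ is \emph{discrete} if its counting function $n_E(r)=\#\{p\in E:|p|\le r\}$ is finite for all $r$. We write $x=(x_1,x')\in\R\times\R^{d-1}$, and omit $x'$ when $d=1$.

\subsection{Non-uniqueness for slowly accumulating zeros}

\begin{theorem}\label{thm:non}
Let $E\subset\R^d$ be discrete, and assume one of the following:
\begin{enumerate}
\item[(a)] $\displaystyle\int_1^\infty\frac{\log(1+n_E(r))}{r^2}\,dr<\infty$;
\item[(b)] $d\ge2$, $\log(1+n_E(r))=o(r)$, and $E\subset\{|x_1|\le b|x'|\}$ for some $b>0$.
\end{enumerate}
Then for every $p_0\in\R^d$ there is a real-valued $f\in\Sch(\R^d)$, with $Lf\in\Sch(\R^d)$ and $f(p_0)=1$, such that $f$ and $Lf$ vanish to infinite order at every point of $E\setminus\{p_0\}$.
\end{theorem}

Thus $(\Lambda,M)$ is not a uniqueness pair when $\Lambda\cup M$ satisfies (a) or (b). In particular, powers of the integers never form a uniqueness pair for $L$, however small the exponents are.

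The proof removes Taylor polynomials of the error at finer and finer scales. At each scale we correct only near \emph{heavy} points, where most of the nearby part of $E$ is concentrated in a much smaller ball. Heavy points automatically form well separated clusters. At the other points we accept a loss, and pay for it with the decrease of a smoothed counting function. Similar bookkeeping by ratios of masses of balls is used in the theory of metric embeddings \cite{FRT}.

\subsection{Uniqueness for rapidly accumulating zeros}

Throughout, $\theta:[0,\infty)\to[0,\infty)$ is nondecreasing. A set $\Lambda$ is \emph{$\theta$-dense} in $\Gamma\subset\R^d$ if $\dist(x,\Lambda)\le Ce^{-\theta(|x|)}$ for all $x\in\Gamma$. We call $\theta$ \emph{regular} if $t\mapsto\theta(e^t)$ is convex for large $t$. The \emph{limit directions} of $M$ are the accumulation points of $p/|p|$ as $|p|\to\infty$ in $M$.

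\begin{theorem}\label{thm:ingham}
Suppose that
\begin{equation}\label{eq:div}
\int_1^\infty\frac{\theta(r)}{r^2}\,dr=\infty .
\end{equation}
Then $(\Lambda,M)$ is a uniqueness pair in each of the following cases:
\begin{enumerate}
\item[(i)] $\Lambda$ and $M$ are $\theta$-dense in $\R^d$;
\item[(ii)] $\theta$ is regular, and $\Lambda$ and $M$ are $\theta$-dense in $\{x_1\ge0\}$;
\item[(iii)] $\theta$ is regular, $\Lambda$ is $\theta$-dense in $\R^d$, and no nonzero homogeneous polynomial vanishes at all limit directions of $M$;
\item[(iv)] $\theta$ is regular and $M$ is $\theta$-dense in $\R^d$.
\end{enumerate}
\end{theorem}

For $d=1$ the condition on $M$ in (iii) just says that $M$ is unbounded. By Theorem \ref{thm:non}(b), the half-space in (ii) cannot be replaced by a narrower circular cone when $d\ge2$. For such cones we have the following.

\begin{theorem}\label{thm:cone}
If $\Lambda$ and $M$ are $\theta$-dense in the same non-empty open cone and $\limsup_{r\to\infty}\theta(r)/r>0$, then $(\Lambda,M)$ is a uniqueness pair.
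\end{theorem}

Both proofs first convert zeros into decay, as in \cite{RS,KR}, and then use classical tools from quasi-analyticity.

\subsection{The sharp thresholds}

\begin{corollary}\label{cor:count}
Let $\nu$ be nondecreasing with $\nu(r)\ge1+r^{2d}$. There is a discrete uniqueness pair with $n_{\Lambda\cup M}(r)=O(\nu(r))$ if and only if $\int_1^\infty r^{-2}\log\nu(r)\,dr=\infty$.
\end{corollary}

For $0<\beta\le\pi$ let $\Gamma_\beta=\{x:x_d\ge|x|\cos\beta\}$. A \emph{$\theta$-net} of $\Gamma_\beta$ is a set $\Lambda\subset\Gamma_\beta$ which is $\theta$-dense in $\Gamma_\beta$ and satisfies $\log(1+n_\Lambda(r))\le C(\theta(Cr)+\log r)$ for $r\ge2$.

\begin{corollary}\label{cor:cones}
Let $d\ge2$, let $\theta$ be regular, and let $\Lambda,M$ be $\theta$-nets of $\Gamma_\beta$.
\begin{enumerate}
\item If $\beta\ge\pi/2$, then $(\Lambda,M)$ is a uniqueness pair if and only if \eqref{eq:div} holds.
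\item If $\beta<\pi/2$, then $(\Lambda,M)$ is a uniqueness pair if and only if $\limsup\theta(r)/r>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\kappa\ge0$, let $\Lambda=M$ consist of the points
\[
\frac{k}{|k|}\,\log|k|\,(\log\log|k|)^\kappa,\qquad k\in\Z^d\cap\Gamma_\beta,\quad|k|\ge3 .
\]
This is a $\theta$-net with $\theta(r)=cr/(\log r)^\kappa$ for large $r$. For $\beta\ge\pi/2$ uniqueness holds exactly when $\kappa\le1$. For $\beta<\pi/2$ it holds exactly when $\kappa=0$. We do not claim a classification of arbitrary, irregularly distributed pairs.
\end{remark}

\subsection{Consequences for the Benjamin--Ono equation}

Let $|D|=(-\partial_x^2)^{1/2}$ and $H^\infty=\bigcap_kH^k(\R)$. Kenig, Ponce and Vega \cite{KPV} proved that two real solutions of
\begin{equation}\label{eq:BO}
\partial_tu-\partial_x|D|u+u\,\partial_xu=0
\end{equation}
which agree on an open set of space-time are equal. For smooth solutions, discrete information at one time is enough.

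\begin{corollary}\label{cor:BO}
Let $v\in C^1([0,T];H^\infty)$ be a real solution of \eqref{eq:BO}, and let $E\subset\R$. Consider real solutions $u$ in the same class such that $u=v$ and $\partial_tu=\partial_tv$ on $E\times\{0\}$. If $E$ is $\theta$-dense in $[0,\infty)$ and \eqref{eq:div} holds, then $u=v$ is the only one. If $E$ satisfies condition (a) of Theorem \ref{thm:non}, then there are others.
\end{corollary}

Section \ref{sec:prelim} collects the elementary tools. The interpolation scheme is built in Section \ref{sec:interp} and used in Section \ref{sec:non} to prove Theorem \ref{thm:non}. Section \ref{sec:uni} contains the proofs of the remaining statements.

\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Conventions and standard facts}

We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, so that $\widehat{Lf}=|\xi|^{2s}\widehat f$. The letters $C,c$ denote positive constants which may change from line to line.

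Away from the origin, the inverse Fourier transform of $|\xi|^{2s}$ equals $c_{d,s}|x|^{-d-2s}$, where $c_{d,s}\ne0$. For $f\in\Sch$, the function $Lf$ is smooth, all its derivatives are bounded, and $|Lf(x)|\le C(1+|x|)^{-d-2s}$. Since $s$ is not an integer, $t^n|t|^{2s}$ is not smooth at $0$ for any integer $n\ge0$. Restricting to lines through the origin, we obtain:
\begin{equation}\label{eq:flat}
\text{if $g$ and $|\xi|^{2s}g$ are both smooth, then $g$ vanishes to infinite order at $0$.}
\end{equation}

We also use the following standard consequence of the two-constants theorem. Let $\mathcal O\subset\C^n$ be open and connected, let $B\subset\mathcal O$ be a ball of $\R^n$, and let $X\subset\mathcal O$ be compact. For every locally uniformly bounded family of holomorphic functions $U$ on $\mathcal O$ there are $C,c>0$ such that
\begin{equation}\label{eq:two}
\sup_X|U|\le C\big(\sup_B|U|\big)^c .
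\end{equation}

\subsection{Decay from zeros}

The next lemma is a local variant of the decay estimates in \cite{RS,KR}.

\begin{lemma}\label{lem:zeros}
Let $g\in C^\infty(\R^d)$ be bounded together with all its derivatives. For all $\alpha$ and $N$ there is $C$ with the following property. If every point of a closed unit ball $B$ is within distance $\delta$ of a zero of $g$, then $|\partial^\alpha g|\le C\delta^N$ on $B$.
\end{lemma}

\begin{proof}
We may assume $\delta\le1$. The bound $\sup_B|g|\le C\delta^t$ holds for $t=1$. Suppose that it holds for some $t\ge1$. The interpolation inequality
\[
\|\partial^\alpha g\|_{L^\infty(B)}\le C\|g\|_{L^\infty(B)}^{1-|\alpha|/n}\|g\|_{C^n(B)}^{|\alpha|/n},
\]
with $n$ large, gives $\sup_B|\partial^\alpha g|\le C_\alpha\delta^{t-1/2}$ for every $\alpha$. Expand $g$ to high order about $x\in B$, and evaluate at a zero within distance $\delta$ of $x$. This gives $|g(x)|\le C\delta^{t+1/2}$. The lemma follows by induction.
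\end{proof}

Consequently, if $\Gamma$ is $\R^d$ or $\{x_1\ge0\}$ and such a $g$ vanishes on a set which is $\theta$-dense in $\Gamma$, then
\begin{equation}\label{eq:decay}
|\partial^\alpha g(x)|\le C_{\alpha,N}\,e^{-N\theta(|x|/2)}\qquad(x\in\Gamma)
\end{equation}
for all $\alpha$ and $N$. Both \eqref{eq:div} and regularity are preserved when $\theta(r)$ is replaced by $\theta(r/2)$.

\subsection{Two quasi-analyticity lemmas}

\begin{lemma}\label{lem:half}
Assume \eqref{eq:div}. Let $F\in H^\infty$, and suppose that $|D|^{2s}F$ and each $F^{(j)}$, $j\ge0$, are $O(e^{-\theta(x)})$ for $x\ge0$. Then $F\equiv0$.
\end{lemma}

\begin{proof}
Let $T$ be the Fourier multiplier with symbol $|\xi|^{2s}e^{-i\pi s\operatorname{sgn}\xi}$. If $2s$ is an integer, then $T=(-\partial_x)^{2s}$. Otherwise $T$ is given by the finite-part integral
\[
TF(x)=\frac1{\Gamma(-2s)}\,\mathrm{f.p.}\!\int_0^\infty F(x+t)\,t^{-1-2s}\,dt .
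\]
In both cases $|TF(x)|\le C\sum_{j\le2s+1}\sup_{y\ge x}|F^{(j)}(y)|$. Hence the $L^2$ functions $F_\pm=TF-e^{\pm i\pi s}|D|^{2s}F$ are $O(e^{-\theta(x)})$ for $x\ge0$. Moreover
\[
\widehat{F_\pm}=\mp2i\sin(\pi s)\,\mathbf 1_{\{\pm\xi>0\}}|\xi|^{2s}\widehat F .
\]
So $F_\pm$ belong to the Hardy spaces of the two half-planes, and $\int\log|F_\pm|\,(1+x^2)^{-1}dx=-\infty$. Therefore $F_\pm=0$, and $F=0$.
\end{proof}

If $\theta$ is regular, then $\theta(r)/\log r$ has a limit. Under \eqref{eq:div} this limit is infinite, so $e^{-\theta}$ decays faster than every power.

\begin{lemma}\label{lem:mom}
Let $\theta$ be regular and satisfy \eqref{eq:div}. If $g$ is continuous on $\R^n$, $|g(x)|\le Ce^{-2\theta(|x|)}$, and all moments of $g$ vanish, then $g\equiv0$.
\end{lemma}

\begin{proof}
Let $\theta(e^t)$ be convex for $e^t\ge r_0\ge1$, and put $A_k=\sup_{r\ge r_0}r^ke^{-\theta(r)}$. The $k$-th derivative of $\widehat g$ along any line is bounded by $CA_k$. Given $r>r_0$, let $k$ be the integer part of the right derivative of $\theta(e^t)$ at $t=\log r$. Convexity gives $r^k/A_k\ge e^{\theta(r)}/r$. Hence
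\[
\int^\infty r^{-2}\log\Big(\sup_k r^k/A_k\Big)\,dr=\infty .
\]
By the Denjoy--Carleman theorem in Ostrowski's form \cite[Chapter IV]{Koo}, this condition means that the class defined by $(A_k)$ is quasi-analytic. Since $\widehat g$ vanishes to infinite order at $0$, it vanishes on every line through $0$.
\end{proof}

\section{Interpolation without separation}\label{sec:interp}

In this section $E$ is a set as in Theorem \ref{thm:non}, to which the point $p_0$ has been added.

\subsection{The weight}

\begin{lemma}\label{lem:weight}
There is a nondecreasing $\Theta:[0,\infty)\to[0,\infty)$ with $\int_1^\infty\Theta(r)r^{-2}dr<\infty$ such that $\Omega(x)=\Theta(|x_1|)+|x'|$ satisfies $\Omega(x)/\log|x|\to\infty$ as $|x|\to\infty$, and
\begin{equation}\label{eq:sum}
\sum_{p\in E}e^{-\eps\Omega(p/2)}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w(r)=\log(1+n_E(r+1))+2\log(2+r)$. Summing over shells of width one gives $\sum_{p\in E}e^{-w(|p|)}<\infty$. In both cases $w(r)=o(r)$; in case (a) this follows from monotonicity. For \eqref{eq:sum} it is enough that $\Omega(p/2)/w(|p|)\to\infty$ as $|p|\to\infty$ in $E$.

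In case (b) take $\Theta(r)=\sqrt r$, and note that $|p|\le(1+b)|p'|$ on $E\setminus\{p_0\}$. In case (a) take $\Theta(r)=\chi(r)w(4r)$, where $\chi\ge1$ increases to infinity so slowly that the integral still converges. Then $\Omega(x/2)\ge\min\{\chi(|x|/4)w(|x|),|x|/4\}$ for all $x$, which gives both claims.
\end{proof}

For $0<\sigma\le\frac12$ put $\Omega_\sigma(x)=\Omega\big(x/(2-2\sigma)\big)$. This is nondecreasing in $\sigma$ and lies between $\Omega(x/2)$ and $\Omega(x)$. If $y$ is a convex combination of $u$ and $v$, then $\Omega(y)\le\Omega(u)+\Omega(v)$. Since $x/(2-\sigma)$ is a convex combination of $q/(2-2\sigma)$ and $(x-q)/\sigma$, we get
\begin{equation}\label{eq:subadd}
\Omega_{\sigma'}(x)\le\Omega_\sigma(q)+\Omega\Big(\frac{x-q}\sigma\Big)\qquad(x,q\in\R^d,\ 0<\sigma'\le\sigma/2).
\end{equation}

\subsection{Building blocks}

Write $\D h=(h,Lh)$. For a pair $G=(G^1,G^2)$ of holomorphic functions on the complex ball $\{|z-x|<\sigma\}$, where $x\in\R^d$, set
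\[
\|G\|_{x,\sigma}=\sup_{z\in\C^d,\ |z-x|<\sigma}\max\big\{|G^1(z)|,\ \sigma^{2s}|G^2(z)|\big\}.
\]

\begin{lemma}\label{lem:block}
For all positive integers $J,N$ there is $K\ge1$ with the following property. If $q\in\R^d$, $\sigma>0$ and $\|G\|_{q,\sigma}<\infty$, then there is $h\in\Sch$ such that $\D h$ is entire, $G-\D h=O(|z-q|^J)$ near $q$, and
\[
\|\D h\|_{x,\sigma}\le K\|G\|_{q,\sigma}\Big(1+\frac{|x-q|}\sigma\Big)^{-N}e^{-\Omega((x-q)/\sigma)}\qquad(x\in\R^d).
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $q=0$ and $\sigma=1$.

\medskip\noindent\textbf{Step 1: A cutoff function.}
We use the classical construction by infinite convolution; see \cite{Ing} and \cite[Section 1.3]{Hor}. Let $\Theta_1(r)=\Theta(r)+\sqrt r$ and $r_i=\inf\{r\ge1:\Theta_1(r)\ge i\}$. Then $\sum_{i\ge1}1/r_i\le\int_1^\infty\Theta_1(r)r^{-2}dr<\infty$. Choose $i_0$ so that the numbers $\ell_i=e/r_{i+i_0}$, $i\ge1$, have sum at most $\frac12$. They are nonincreasing, so $\ell_i\le1/(2i)$.

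Let $a_0$ be the convolution of all the functions $(2\ell_i)^{-1}\mathbf 1_{[-\ell_i,\ell_i]}$. It is smooth, has integral one, is supported in $[-\frac12,\frac12]$, and satisfies $\|a_0^{(n)}\|_1\le A_n:=(\ell_1\cdots\ell_n)^{-1}$. Put $a(t)=a_0(t-5)+a_0(t+5)$.

Suppose that $m$ is holomorphic and $|m|\le1$ within distance $1$ of $\supp a$. Since $\frac{n!}{(n-j)!}A_{n-j}\le2^{-j}A_n$, Leibniz' rule and Cauchy's estimates give $\|(am)^{(n)}\|_1\le4A_n$. For $|x_1|\ge1$, integrate by parts $n=\max\{0,\lfloor\Theta_1(|x_1|)\rfloor-i_0\}$ times. As $\ell_i|x_1|\ge e$ for $i\le n$, we get
\begin{equation}\label{eq:ing}
\Big|\int a(t)m(t)e^{ix_1t}\,dt\Big|\le Ce^{-\Theta_1(|x_1|)} .
\end{equation}
For $|x_1|\le1$ this bound is trivial.

\medskip\noindent\textbf{Step 2: Decay.}
For a polynomial $P$ define $\psi_P$ by $\widehat{\psi_P}(\xi)=P(\xi)a(\xi_1)e^{-|\xi'|^2}$. Then $\D\psi_P$ is entire. If $\zeta_1$ is within distance $1$ of $\supp a$ and $|\im\zeta'|\le2$, then $\re(\zeta\cdot\zeta)>0$. So the symbol of $L$ extends holomorphically to this region. In the inversion formula for $\D\psi_P(x+w)$, with $w\in\C^d$ and $|w|<1$, shift $\xi'$ by $2ix'/|x'|$ if $x'\ne0$. Then apply \eqref{eq:ing} in $\xi_1$, including the factor $e^{iw\cdot\zeta}$ in $m$. The Gaussian makes the $\xi'$-integral converge, and we obtain
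\begin{equation}\label{eq:psi}
\|\D\psi_P\|_{x,1}\le C_Pe^{-\Theta_1(|x_1|)-2|x'|}\le C_{P,N}(1+|x|)^{-N}e^{-\Omega(x)} .
\end{equation}

\medskip\noindent\textbf{Step 3: Taylor polynomials.}
We claim that the linear map sending $P$ to the pair of Taylor polynomials of degree less than $J$ of $\D\psi_P$ at $0$ is onto. If not, there are polynomials $Q_1,Q_2$, not both zero, such that all moments of
\[
(Q_1+|\xi|^{2s}Q_2)\,a(\xi_1)e^{-|\xi'|^2}
\]
vanish. This function has an entire Fourier transform, so it is zero. The open set $\{a(\xi_1)\ne0\}$ meets every component of $\R^d\setminus\{0\}$. By analyticity, $Q_1+|\xi|^{2s}Q_2\equiv0$. Now \eqref{eq:flat} gives $Q_2=0$ and hence $Q_1=0$, a contradiction.

Fix a linear right inverse of this map and apply it to the Taylor polynomials of $G$. Its range is finite-dimensional, so the lemma follows from \eqref{eq:psi} and Cauchy's estimates.
\end{proof}

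\subsection{The correction scheme}

Let $\mathcal U_\sigma\subset\C^d$ be the union of the open balls of radius $\sigma$ centred at the points of $E$.

\begin{proposition}\label{prop:scheme}
For every integer $k\ge1$ and every $0<\eta\le\frac12$ there are $0<\rho\le\frac14$ and $C_*\ge1$ with the following property. Let $0<\delta\le\frac12$, $\frac12+\eta\le\tau\le1$ and $Y>0$. Let $G$ be a holomorphic pair on $\mathcal U_\delta$ with
\[
\|G\|_{p,\delta}\le Ye^{-\tau\Omega_\delta(p)}\qquad(p\in E).
\]
Put $\sigma_j=\rho^j\delta$. Then there are $h_0,h_1,\ldots\in\Sch$, with $\D h_j$ holomorphic in $\{|\im z|<\sigma_j\}$, such that for all $j\ge0$
\begin{align}
\|\D h_j\|_{x,\sigma_j}&\le C_*Y\rho^{kj}e^{-\Omega(x/2)/2}&&(x\in\R^d),\label{eq:corr}\\
\Big\|G-\sum_{i<j}\D h_i\Big\|_{p,\sigma_j}&\le C_*Y\rho^{kj}e^{-(\tau-\eta)\Omega_{\sigma_j}(p)}&&(p\in E).\label{eq:err}
\end{align}
\end{proposition}

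\begin{proof}
\textbf{Step 1: The parameters and the majorant.}
Let $J=2k+1$ and $N=8J+d+1$, and take $K$ from Lemma \ref{lem:block}. Let $\lambda\ge4$ be a large number. It will be fixed in Step 4, depending only on $K,J,d$ and $\Omega$. Define
\[
\rho=\lambda^{-2},\qquad\gamma=\frac{\log2}{\log\lambda},\qquad A=\frac{7J}\gamma .
\]
By \eqref{eq:sum} there is a probability measure $\mu$ on $E$ with masses $\mu(\{p\})=Z^{-1}e^{-\eta\Omega(p/2)/A}$. For $0<\sigma\le\frac12$ and $p\in E$ put
\[
\Psi_\sigma(p)=\int\max\Big\{1,\frac{|p-y|}\sigma\Big\}^{-\gamma}d\mu(y),\qquad
W_\sigma(p)=\sigma^k\,\Psi_\sigma(p)^{-A}e^{-\tau\Omega_\sigma(p)} .
\]
The function $\Psi_\sigma$ is nondecreasing in $\sigma$, and $\mu(\{p\})\le\Psi_\sigma(p)\le1$. Hence
\begin{equation}\label{eq:Wsize}
\sigma^ke^{-\tau\Omega_\sigma(p)}\le W_\sigma(p)\le Z^A\sigma^ke^{-(\tau-\eta)\Omega_\sigma(p)} .
\end{equation}

Fix $\sigma$ and put $\sigma'=\rho\sigma$. Suppose that $F$ is a holomorphic pair on $\mathcal U_\sigma$ with $\|F\|_{p,\sigma}\le W_\sigma(p)$ on $E$. We will construct $h\in\Sch$ such that
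\begin{equation}\label{eq:step}
\|\D h\|_{x,\sigma}\le CZ^A\sigma^ke^{-\Omega(x/2)/2}\ \text{ on }\R^d,\qquad
\|F-\D h\|_{p,\sigma'}\le W_{\sigma'}(p)\ \text{ on }E,
\end{equation}
where $C$ depends only on $K$ and $d$. The proposition then follows by iteration, starting from $F=\delta^kG/Y$ and using \eqref{eq:Wsize}.

We will compare all terms with $V(p)=\sigma^k\Psi_\sigma(p)^{-A}e^{-\tau\Omega_{\sigma'}(p)}$, which is at least $W_\sigma(p)$. The triangle inequality gives $\Psi_\sigma(p)\le(1+|p-q|/\sigma)^\gamma\Psi_\sigma(q)$. Together with \eqref{eq:subadd}, this yields
\begin{equation}\label{eq:temper}
W_\sigma(q)\,e^{-\Omega((p-q)/\sigma)}\le\Big(1+\frac{|p-q|}\sigma\Big)^{7J}V(p)\qquad(p,q\in E).
\end{equation}

\medskip\noindent\textbf{Step 2: Heavy and light points.}
Let $B_p\subset\R^d$ be the open ball of radius $\sigma/\lambda$ about $p$. Call $p\in E$ \emph{heavy} if $\mu(B_p)>\frac45\Psi_\sigma(p)$, and \emph{light} otherwise.

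No two heavy points $p,q$ satisfy $2\sigma/\lambda\le|p-q|\le\lambda\sigma$. Indeed, in that case $B_p$ and $B_q$ are disjoint, and the integrand defining $\Psi_\sigma(p)$ is at least $(2\lambda)^{-\gamma}\ge\frac14$ on $B_q$. So
\[
\mu(B_p)+\tfrac14\mu(B_q)\le\Psi_\sigma(p)<\tfrac54\mu(B_p).
\]
Thus $\mu(B_q)<\mu(B_p)$. By symmetry the opposite strict inequality holds too, which is absurd.

Let $\mathcal C$ be a maximal set of heavy points with mutual distances greater than $\lambda\sigma$. By what we have just shown, every heavy point is within $2\sigma/\lambda$ of a point of $\mathcal C$.

Outside $B_p$, the integrand defining $\Psi_{\sigma'}(p)$ is at most $\lambda^{-\gamma}=\frac12$ times the one defining $\Psi_\sigma(p)$. For light $p$ it follows that
\[
\Psi_{\sigma'}(p)\le\mu(B_p)+\tfrac12\big(\Psi_\sigma(p)-\mu(B_p)\big)\le\tfrac9{10}\Psi_\sigma(p).
\]
Since $(10/9)^7>2$, we have $(10/9)^A\ge2^{J/\gamma}=\lambda^{2k+1}$. Therefore
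\begin{equation}\label{eq:budget}
W_{\sigma'}(p)\ge\lambda V(p)\ \text{ for light }p,\qquad W_{\sigma'}(p)\ge\lambda^{-2k}V(p)\ \text{ for all }p\in E .
\end{equation}

\medskip\noindent\textbf{Step 3: The correction.}
For $q\in\mathcal C$ let $h_q$ be given by Lemma \ref{lem:block}, applied to $F$ at the point $q$ and the scale $\sigma$. Put $h=\sum_{q\in\mathcal C}h_q$. Since $\mathcal C$ is $\sigma$-separated,
\begin{equation}\label{eq:pack}
\sum_{q\in\mathcal C}\Big(1+\frac{|x-q|}\sigma\Big)^{-d-1}\le C_d\qquad(x\in\R^d).
\end{equation}
By \eqref{eq:Wsize}, \eqref{eq:subadd} and $\tau-\eta\ge\frac12$, we have
\[
\|\D h_q\|_{x,\sigma}\le KZ^A\sigma^k\Big(1+\frac{|x-q|}\sigma\Big)^{-N}e^{-\Omega(x/2)/2}.
\]
So $\sum\D h_q$ converges locally uniformly in $\{|\im z|<\sigma\}$. By Cauchy's estimates and the rapid decay of $e^{-\Omega(x/2)/2}$, both components also converge in $\Sch$. The sum is therefore $\D h$, and the first bound in \eqref{eq:step} holds. From \eqref{eq:temper} we also get
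\begin{equation}\label{eq:tail}
\|\D h_q\|_{p,\sigma}\le KV(p)\Big(1+\frac{|p-q|}\sigma\Big)^{-J-d-1}\qquad(p\in E).
\end{equation}

\medskip\noindent\textbf{Step 4: The new error.}
If $p$ is light, then \eqref{eq:pack} and \eqref{eq:tail} give
\[
\|F-\D h\|_{p,\sigma'}\le(1+C_dK)V(p).
\]

If $p$ is heavy, choose $q\in\mathcal C$ with $|p-q|<2\sigma/\lambda$. The complex ball of radius $\sigma'$ about $p$ lies in the ball of radius $3\sigma/\lambda$ about $q$. The pair $F-\D h_q$ vanishes to order $J$ at $q$. By the Schwarz lemma and \eqref{eq:temper},
\[
\|F-\D h_q\|_{p,\sigma'}\le(3/\lambda)^J(1+K)W_\sigma(q)\le(3/\lambda)^J(1+K)\,2^{7J}e^{\Theta(1)+1}\,V(p).
\]
All other points of $\mathcal C$ are at distance at least $\lambda\sigma/2$ from $p$. By \eqref{eq:pack} and \eqref{eq:tail}, they contribute at most $C_dK(2/\lambda)^JV(p)$. Altogether
\[
\|F-\D h\|_{p,\sigma'}\le C'\lambda^{-2k-1}V(p),
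\]
where $C'$ depends only on $K,J,d$ and $\Omega$.

Fix $\lambda\ge\max\{4,1+C_dK,C'\}$. In both cases the second bound in \eqref{eq:step} now follows from \eqref{eq:budget}.
\end{proof}

\section{Proof of the non-uniqueness result}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:non}]
As above, we add $p_0$ to $E$. We run the scheme for finitely many steps with each value of $k$ in turn. For $n\ge1$ let $\rho_n$ and $C_n$ be the constants of Proposition \ref{prop:scheme} for $k=n+2$ and $\eta=2^{-n-1}$. Put $\tau_n=\frac12+2^{-n}$, so that $\tau_n-\eta=\tau_{n+1}$.

We construct scales $\delta_n$ and holomorphic pairs $G_n$ on $\mathcal U_{\delta_n}$ such that
\begin{equation}\label{eq:inv}
\|G_n\|_{p,\delta_n}\le Y_ne^{-\tau_n\Omega_{\delta_n}(p)}\qquad(p\in E),
\end{equation}
where $Y_1=e^{\Omega(p_0)}$ and $Y_n=\delta_n^n/C_n$ for $n\ge2$. Choose $\delta_1\le\frac12$ smaller than half the distance from $p_0$ to the rest of $E$. Let $G_1=(1,0)$ on the ball about $p_0$, and $G_1=0$ on the other balls.

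Given $G_n$, apply Proposition \ref{prop:scheme} and stop after $j\ge1$ steps. Let $\delta_{n+1}=\rho_n^j\delta_n$, and let $G_{n+1}$ be the remaining error. For $j$ large,
\[
C_nY_n(\delta_{n+1}/\delta_n)^{n+2}\le\delta_{n+1}^{n+1}/C_{n+1}.
\]
With such a $j$, \eqref{eq:err} gives \eqref{eq:inv} for $n+1$.

By \eqref{eq:corr}, a correction $h$ made at a stage $n\ge2$ and at the scale $\sigma\le\delta_n$ satisfies
\[
\|\D h\|_{x,\sigma}\le\delta_n^n(\sigma/\delta_n)^{n+2}e^{-\Omega(x/2)/2}\le\sigma^ne^{-\Omega(x/2)/2}.
\]
Hence $|\partial^\alpha h(x)|+|\partial^\alpha Lh(x)|\le C_\alpha\sigma^{n-|\alpha|-2s}e^{-\Omega(x/2)/2}$. Each stage contains finitely many corrections, and each scale is at most a quarter of the previous one. So the sum $f$ of all corrections converges in $\Sch$, and so does the corresponding series for $Lf$.

By \eqref{eq:inv} and Cauchy's estimates, $|\partial^\alpha G_n(p)|\le C_\alpha\delta_n^{n-|\alpha|-2s}$ for $n\ge2$ and $p\in E$. This tends to zero as $n\to\infty$. Thus $\D f$ and $G_1$ have the same Taylor series at every point of $E$. Since $L$ commutes with complex conjugation, the real part of $f$ has all the required properties.
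\end{proof}

\section{Proof of the uniqueness results}\label{sec:uni}

\subsection{Zeros in a cone}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $f\in\Sch$ satisfy $f|_\Lambda=0$ and $Lf|_M=0$. Let $R$ run through a sequence tending to infinity on which $\theta(R)\ge cR$. We call a quantity \emph{negligible} if it is $O(e^{-NR})$ for every $N$. Choose $x_*$ with $|x_*|=2$ and $0<b<\frac13$ so that the closure of $B(x_*,3b)$ lies in the cone. By Lemma \ref{lem:zeros}, the functions $Lf$ and $\partial^\alpha f$ are negligible on $B(Rx_*,3bR)$.

Take $\chi\in C_c^\infty(B(x_*,3b))$ equal to $1$ on $B(x_*,2b)$, and put $f_R(y)=(1-\chi(y))f(Ry)$. Then $Lf_R$ is negligible on $B(x_*,b)$. For bounded $g$ define
\[
U_g(x,t)=\int g(y)\big(|x-y|^2+t\big)^{-d/2-s}\,dy .
\]
Up to a constant factor, $t^sU_g$ is the Caffarelli--Silvestre extension \cite{CS} at height $\sqrt t$. The functions $U=U_{f_R}$ extend holomorphically to the connected open set
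\[
\mathcal O=\big\{(z,t)\in\C^{d+1}:\ \re t+\dist\big(\re z,\R^d\setminus B(x_*,2b)\big)^2>|\im z|^2\big\},
\]
and they are locally bounded there, uniformly in $R$.

On $B(x_*,b)$ we have $c_{d,s}U(\cdot,0)=Lf_R$. By \eqref{eq:two}, $U(\cdot,0)$ is negligible in a fixed complex neighbourhood of $x_*$. Differentiating the kernel gives $\Delta_xU+4t\,\partial_t^2U+4(s+1)\partial_tU=0$. Hence the $n$-th Taylor coefficient of $U$ in $t$ is
\[
\frac{(-\Delta_x)^nU(x,0)}{4^n\,n!\,(s+1)(s+2)\cdots(s+n)} .
\]
The denominator is at least $(2n)!$. By Cauchy's estimates, $U$ is negligible in a fixed neighbourhood of $(x_*,0)$. By \eqref{eq:two} again, it is negligible on $\{|x|\le1\}\times[1,4]$. The same holds for $U_{f(R\cdot)}(x,t)=R^{2s}U_f(Rx,R^2t)$, because $\chi f(R\cdot)$ is negligible.

Fix $x\in\R^d$ and put $\Phi(\zeta)=U_f(x,\zeta^2)$. For real $r$ we have $|\zeta^2+r^2|\ge(\re\zeta)^2$. So $\Phi$ is holomorphic for $\re\zeta>0$ and bounded for $\re\zeta\ge1$. We have shown that it is negligible on $[R,2R]$. In the half-plane $\{\re\zeta>1\}$ slit along this segment, the harmonic measure of the slit at a fixed point $\zeta_0$ is at least $c(\zeta_0)/R$, by scaling and Hopf's lemma. Apply the two-constants theorem and let $R\to\infty$. We get
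\[
|\Phi(\zeta_0)|\le e^{-c(\zeta_0)N}\sup_{\re\zeta\ge1}|\Phi|\qquad\text{for every }N.
\]
So $\Phi\equiv0$. As $t\to0^+$, $t^sU_f(x,t)$ tends to a positive multiple of $f(x)$. Thus $f\equiv0$.
\end{proof}

\subsection{Zeros in a half-space or in the whole space}

\begin{proof}[Proof of Theorem \ref{thm:ingham}]
Let $f\in\Sch$ satisfy $f|_\Lambda=0$ and $Lf|_M=0$. We apply \eqref{eq:decay} to $f$ wherever $\Lambda$ is dense, and to $Lf$ wherever $M$ is dense. We then rename $\theta(r/2)$ as $\theta(r)$.

\medskip\noindent\textbf{Case (i).}
For a unit vector $\omega$, let $F(t)$ be the integral of $f$ over $\{x\cdot\omega=t\}$. Then $F\in\Sch(\R)$, and $|D|^{2s}F(t)$ is the integral of $Lf$ over the same hyperplane. Taking a geometric mean of \eqref{eq:decay} and the bound $C(1+|x|)^{-d-2s}$, we find
\[
|\partial^\alpha f(x)|+|Lf(x)|\le C_\alpha(1+|x|)^{-d}e^{-\theta(|x|)} .
\]
Lemma \ref{lem:half} gives $F=0$. Thus $\widehat f$ vanishes on every line through the origin.

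\medskip\noindent\textbf{Case (ii).}
For $d=1$ this is Lemma \ref{lem:half}, so let $d\ge2$. We claim that all moments of $f(x_1,\cdot)$ vanish, for every $x_1$. If not, let $n$ be the least order of a moment which is not identically zero. For some $v\in\R^{d-1}$ the Schwartz function $F(x_1)=\int(v\cdot x')^nf(x_1,x')\,dx'$ is then nonzero. The Fourier transform of $Lf$ in $x'$ is
\begin{equation}\label{eq:partial}
g(x_1,\xi')=\frac1{2\pi}\int|\xi|^{2s}\widehat f(\xi)e^{ix_1\xi_1}\,d\xi_1 .
\end{equation}
By the choice of $n$, Taylor's formula and dominated convergence,
\[
\lim_{t\to0}t^{-n}g(x_1,tv)=\frac{(-i)^n}{n!}|D|^{2s}F(x_1).
\]
For $x_1\ge0$ the function $Lf(x_1,\cdot)$ decays rapidly, so $g(x_1,\cdot)$ is smooth and this limit is a Taylor coefficient. Hence
\[
|D|^{2s}F(x_1)=\int(v\cdot x')^nLf(x_1,x')\,dx'=O(e^{-\theta(x_1)})\qquad(x_1\ge0).
\]
The function $F$ and its derivatives obey the same bound. Lemma \ref{lem:half} gives $F=0$, a contradiction. This proves the claim.

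By the claim and \eqref{eq:partial}, $g(x_1,\xi')=O(|\xi'|^n)$ for every $n$. So for $x_1\ge0$ all moments of $Lf(x_1,\cdot)$ vanish as well. By Lemma \ref{lem:mom}, $f=Lf=0$ on $\{x_1\ge0\}$. Theorem \ref{thm:cone} now gives $f\equiv0$.

\medskip\noindent\textbf{Case (iii).}
By Lemma \ref{lem:mom}, it is enough to show that $\widehat f$ vanishes to infinite order at $0$. Suppose that it does not. Let $P$ be the first nonzero homogeneous term of its Taylor series, and let $n=\deg P$. The Fourier transform of $R^{d+2s+n}Lf(Rx)$ is
\[
m_R(\xi)=|\xi|^{2s}R^n\widehat f(\xi/R).
\]
We have $|\partial^\alpha m_R(\xi)|\le C_\alpha|\xi|^{2s+n-|\alpha|}$ uniformly in $R$. Also $m_R\to|\xi|^{2s}P$ as $R\to\infty$, with all derivatives, away from $0$. Split off a neighbourhood of the origin by a smooth cutoff, and integrate by parts in the remaining piece. It follows that, uniformly on the unit sphere,
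\[
R^{d+2s+n}Lf(Rx)\longrightarrow c_{d,s}P(-i\partial)|x|^{-d-2s}=Q(x)|x|^{-d-2s-2n},
\]
where $Q$ is a homogeneous polynomial. Since $Lf|_M=0$, the polynomial $Q$ vanishes at all limit directions of $M$. So $Q=0$. The inverse Fourier transform of $|\xi|^{2s}P$ is then supported at the origin, and $|\xi|^{2s}P$ is a polynomial. This contradicts \eqref{eq:flat}.

\medskip\noindent\textbf{Case (iv).}
Here $Lf$ decays rapidly, so $|\xi|^{2s}\widehat f$ is smooth. By \eqref{eq:flat} it vanishes to infinite order at $0$. Lemma \ref{lem:mom} gives $Lf\equiv0$, and hence $f\equiv0$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:count}]
If the integral converges, apply Theorem \ref{thm:non}(a) with $E=\Lambda\cup M$ and $p_0\notin E$. If it diverges, put $\theta(r)=\frac1{2d}\log\nu(\max\{0,r-\sqrt d\})$, which satisfies \eqref{eq:div}. In each unit lattice cube $Q$ place a grid of mesh $1/\lceil e^{\theta(\max_Q|x|)}\rceil$. The union $\Lambda$ of these grids is $\theta$-dense in $\R^d$, and
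\[
n_\Lambda(r)\le C(1+r)^d\nu(r)^{1/2}\le C\nu(r).
\]
By Theorem \ref{thm:ingham}(i), $(\Lambda,\Lambda)$ is a uniqueness pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
If $\beta\ge\pi/2$, then $\Gamma_\beta$ contains a closed half-space. Use Theorem \ref{thm:ingham}(ii), after a rotation, and Theorem \ref{thm:non}(a). If $\beta<\pi/2$, then $|x_1|\le|x'|/\cos\beta$ on $\Gamma_\beta$. Use Theorem \ref{thm:cone} and Theorem \ref{thm:non}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BO}]
For real data in $H^\infty$, equation \eqref{eq:BO} has a unique global solution in that class \cite{Pon}. Let $w$ and $w_1$ be the values of $u-v$ and $\partial_t(u-v)$ at $t=0$. Then
\begin{equation}\label{eq:diff}
|D|w'=w_1+\tfrac12\big(w\,(w+2v(\cdot,0))\big)' .
\end{equation}
In the first case, \eqref{eq:decay} applies to $w$ and $w_1$ on $[0,\infty)$. By \eqref{eq:diff} and Lemma \ref{lem:half} with $s=\frac12$, we get $w'=0$. Hence $w=0$ and $u=v$.

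In the second case, take $f$ from Theorem \ref{thm:non} with $s=\frac12$ and $p_0\notin E$. Let $u$ be the solution with initial datum $v(\cdot,0)+f$. Then $u\ne v$, the function $w=f$ vanishes on $E$, and by \eqref{eq:diff} so does $w_1$.
\end{proof}

\end{document}
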